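\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\unit}{(\mathrm{unit})}
\newcommand{\type}[1]{$\mathrm{#1}$}

\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\renewcommand\theenumi{(\roman{enumi})}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
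\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{computation}[subsection]{Computation}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem{case}[subsection]{}
\newtheorem{scase}[equation]{}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\title[Extremal contractions of type (IIA)]{Threefold extremal contractions\\ of type \type{(IIA)}: the non-normal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,C)$ be a three-dimensional extremal curve germ with irreducible central curve and a point of type \type{(IIA)}. We give a short classification of the germs whose general hyperplane section through $C$ is not normal. Four dual graphs occur. Two were found by Mori and Prokhorov, and two are missing from their theorem.
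\end{abstract}
\maketitle

\section{Introduction}
An \textit{extremal curve germ} $(X,C)$ is an analytic germ of a terminal threefold along a complete reduced curve, together with a contraction $f:(X,C)\to(Z,o)$ whose central fiber has support $C$ and for which $-K_X$ is relatively ample. A birational $f$ is \textit{divisorial} if it contracts a surface and \textit{flipping} otherwise. In the remaining case $Z$ is a surface and $f$ is a \textit{$\QQ$-conic bundle}. We always take $C$ irreducible. For the types of points of $(X,C)$ see \cite{Mori} and \cite{MP-cb}. We need only type \type{(IIA)}, recalled in \ref{setup}, and type \type{(III)}, which means a Gorenstein singular point.

These germs are classified by means of a general member $H$ of the system $|\OOO_X|_C$ of principal divisors containing $C$; see the survey \cite{MP-survey}. For type \type{(IIA)}, Koll\'ar and Mori treated the flipping germs \cite[ch.~7]{KM}. Mori and Prokhorov treated the other germs, in \cite{MP-I} for normal $H$ and in \cite{MP-II} for non-normal $H$.

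This paper gives a simpler proof of the last classification and also corrects it. \emph{Theorem 1.1 of \cite{MP-II} is not true as stated}, because it allows only the first two of the four cases below.

The dual graph $\Delta(H,C)$ describes the preimage of $C$ on the minimal resolution of the normalization of $H$. The vertex $\bullet$ is the proper transform of $C$ and is a $(-1)$-curve. A vertex $\circ$ is a $(-2)$-curve, or a $(-3)$-curve if it is marked with $3$.

\begin{theorem}\label{main}
Let $f:(X,C)\to (Z,o)$ be an extremal curve germ with a point $P$ of type \type{(IIA)}, and suppose that a general $H\in|\OOO_X|_C$ is not normal. Then $f$ and $\Delta(H,C)$ are as in one of the following cases, and each case occurs.
\begin{enumerate}[label={\rm(\thesubsection.\arabic*)},ref={(\thesubsection.\arabic*)},leftmargin=45pt]
\item\label{D5}
$f$ is divisorial and $f(H)\ni o$ is Du Val of type \type{D_5}:
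\[
\xymatrix@R=7pt@C=17pt{
&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ\ar@{-}[r]&\circ\\
&\circ\ar@{-}[u]}
\]
\item\label{cb1}
$f$ is a $\QQ$-conic bundle and $Z$ is smooth:
\[
\xymatrix@R=7pt@C=17pt{
&\circ\ar@{-}[r]&\overset3\circ\ar@{-}[d]\ar@{-}[r]&\circ\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\circ}
\]
\item\label{D6}
$f$ is divisorial and $f(H)\ni o$ is Du Val of type \type{D_6}:
\[
\xymatrix@R=7pt@C=17pt{
\circ\ar@{-}[r]&\circ\ar@{-}[d]\ar@{-}[r]&\circ\\
\bullet\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ\ar@{-}[r]&\circ}
\]
\item\label{cb2}
$f$ is a $\QQ$-conic bundle and $Z$ is smooth:
\[
\xymatrix@R=7pt@C=17pt{
&&\circ\ar@{-}[d]&&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ\ar@{-}[r]&\circ}
\]
\end{enumerate}
Besides $P$, the threefold $X$ has at most one singular point, which is of type \type{(III)}. The last two cases arise exactly when the leading form $\alpha_6$ of the equation of $(X,P)$, defined in {\rm\ref{weights}}, is a square.
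\end{theorem}

\begin{remark}
The list of \cite{MP-II} is thus correct whenever $\alpha_6$ is not a square. Computations 5.4 and 5.5 there use that a moving curve meets $\{\alpha_6=0\}$ in two distinct moving points. This fails when $\{\alpha_6=0\}$ is a double curve. Example \ref{ex-div} realizes \ref{D6} and can be checked without our classification.
\end{remark}

The main step is Proposition \ref{key}, which produces one function on $X$ with a linear leading term at $P$. It shows that the invariant $\ell(P)$ equals $3$, $4$, $7$ or $8$, and it gives the equations of $H$ in all these cases at once. The odd and even values are discussed in Sections \ref{sect-odd} and \ref{sect-even}, using a single resolution computed in the Appendix. Unlike \cite{MP-II}, we do not divide into cases according to the higher conormal sheaves of $C$, and we use no deformations. We also do not need the classifications of \cite[ch.~7]{KM} and \cite{MP-I}, on which \cite{MP-II} depends.

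Several ingredients come from earlier work. Studying the anticanonical ring through a member of $|-K_X|$ is the method used for germs of index two in \cite[\S12]{MP-cb}. The weights in \ref{weights} are among those used by Kawamata and Hayakawa to blow up \type{cAx/4} points; see \cite{Hay}. The weighted blowup in the Appendix and much of its local analysis follow \cite[\S9]{MP-I} and \cite[\S5]{MP-II}. Our examples are modifications of \cite[Examples 3.7 and 4.9]{MP-II}. Divisorial contractions onto smooth curves are described in a different way, as weighted blowups of $Z$, in \cite{CCC}. We do not use that description and have not compared our examples with its tables.

\section{Preliminaries}

\begin{setup}\label{setup}
Let $(X,C)$ be as in Theorem \ref{main}, and let $\mm$ be the maximal ideal of $\OOO_{Z,o}=\Ho^0(\OOO_X)$. Cohomology is taken on germs along the central fiber, so $\Ho^2$ of every coherent sheaf vanishes. We use the following known facts.
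\begin{enumerate}
\item\label{fact-local}
A general $D\in|-K_X|$ meets $C\simeq\PP^1$ only at $P$. In suitable coordinates
\begin{gather*}
(X,P)=\{\alpha=0\}/\muu_4\subset\CC^4_{x,y,z,s}/\muu_4(1,1,2,3),\\
C=\{x\text{-axis}\}/\muu_4,\qquad D=\{x=0\}/\muu_4,
\end{gather*}
where $\alpha$ is a semi-invariant and $\alpha(0,y,z,s)=y^2+s^2+(\text{terms of degree}\ge3)$. See \cite[A.3, Th.~7.3]{Mori}, \cite[Prop.~1.3.7]{MP-cb} and \cite[6.4B]{Reid}. Our $x,y,z,s$ are the $y_1,y_2,y_4,y_3$ of \cite{MP-II}.
\item\label{fact-smooth}
If $f$ is a $\QQ$-conic bundle, then $Z$ is smooth \cite[Th.~1.2]{MP-cb}.
\item\label{fact-van}
By the relative Kawamata--Viehweg vanishing theorem (see \cite{Nak} for the analytic case), $\Ho^1(\OOO_X(nD))=0$ for $n\ge0$. If $f$ is birational, this also holds for $n=-1$.
\end{enumerate}
By \ref{fact-local}, $X$ is Gorenstein outside $P$. Put $S:=\CC\{y,z,s\}/(\alpha(0,y,z,s))$. Its ring of invariants is $\OOO_{D,P}$.
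\end{setup}

\begin{case}\label{weights}
We assign the weights
\[
\wt(x,y,z,s)=(1,5,2,3),
\]
which reduce modulo $4$ to the characters of the action. For a power series $\varphi$, let $\varphi_n$ be its part of weight $n$. Let $\varphi^{\lin}$ be its part of degree one in $y,z,s$, with coefficients in $\CC\{x\}$. Then
\[
\alpha=\alpha_6+\alpha_{10}+\cdots,\qquad
\beta=\beta_4+\beta_8+\cdots\quad\text{for }\beta\in\mm,
\]
and $\beta_4\in\langle z^2,xs,x^2z\rangle$. The only monomial of $\alpha_6$ that can involve $y$ is $xy$. An equivariant coordinate change preserving the $x$-axis preserves the filtration by weight. Hence the condition that $\alpha_6$ be a square does not depend on the coordinates.

Since $X$ is smooth at a general point of $C$, we have $\alpha^{\lin}\neq0$. Mori's invariant $\ell(P)$ is the exponent of the largest power of $x$ dividing $\alpha^{\lin}$.
\end{case}

\begin{lemma}\label{lin}
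The divisor of every nonzero $\beta\in\mm$ is singular along $C$. In particular, $\beta^{\lin}=\rho(x)\,\alpha^{\lin}$ for some meromorphic $\rho$.
\end{lemma}
\begin{proof}
A general $H$ is Cohen--Macaulay, and it is smooth outside $C$ by Bertini's theorem. As it is not normal, it is singular along $C$. This is a linear condition on $\beta$, so it holds on all of $\mm$.
\end{proof}

\begin{lemma}[cf. {\cite[Lemma 3.1.1]{MP-I}}]\label{uv}
There are $u,v\in\mm$ whose images in $S$ are $z^2$ and $ys$, up to terms of degree $\ge3$.
\end{lemma}
\begin{proof}
If $f$ is birational, then $\Ho^0(\OOO_X)\to\OOO_{D,P}$ is onto by \ref{setup}\ref{fact-van}. Otherwise $D\to Z$ is a double cover of a smooth surface, so $\dim S/\mm S=8$. The series $\alpha(0,y,z,s)$ and the two generators of $\mm$ have order $\ge2$ and intersection multiplicity $8=2^3$. Hence their quadratic parts have no common zero in $\PP^2$ \cite[\S12.4]{Fulton}. The only invariant quadratic monomials in $y,z,s$ are $z^2$ and $ys$, and the assertion follows.
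\end{proof}

\begin{case}\label{ring}
Let $R:=\bigoplus_{n\ge0}\Ho^0(\OOO_X(nD))$, and let $x\in R_1$ be the section defining $D$. By \ref{setup}\ref{fact-van}, for $n\ge1$ the quotient $R_n/xR_{n-1}$ is the part of $S$ of character $n\bmod4$. Lift $y,zs,z,s,1\in S$ to
\[
y,\ p\in R_1,\qquad z\in R_2,\qquad s\in R_3,\qquad w\in R_4.
\]
If $r\in R_n$ and $n\le3$, then $(r/x^n)|_C$ is constant, because its only possible pole has order at most $n/4$. After subtracting multiples of $x^n$, we may therefore assume that $y,p,z,s$ vanish on $C$.

Near $P$ we represent $r\in R_n$ by the semi-invariant $r/w^{n/4}$. The sections $x,y,z,s$ then form a coordinate system as in \ref{setup}\ref{fact-local}, and we use it from now on. All terms of $p$ have weight $\ge5$.

Put $A:=\CC[x,w]$. The function $t:=x^4/w$ identifies $C$ with $\Proj A=\PP^1$. A graded $A$-module $M$ defines a sheaf $M^\sim$ on this line, and $A(-i)^\sim\simeq\OOO(-1)$ for $1\le i\le4$.
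\end{case}

\begin{lemma}\label{B}
Let $B:=R/(\mm,y,p)$ and $N:=Az+As\subset B$. Then $B=A\oplus N$ and $\Ho^0(N^\sim)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{uv}, the associated graded ring of $S/\mm S$ is a quotient of $\CC[y,z,s]/(y^2+s^2,z^2,ys)$, which has the basis $1,y,zs,z,y^2,s,yz,zs^2$. By induction on the degree, $\bar R:=R/\mm R$ is generated over $A$ by
\begin{equation}\label{gens}
1;\qquad y,\ p;\qquad z,\ y^2;\qquad s,\ yz;\qquad ps,
\end{equation}
in degrees $0,1,2,3,4$. So $B=A+N$, and restriction to $C$ shows that the sum is direct.

In the basis above, only the invariant $zs^2$ has order $\ge3$. Hence $yzs$ and $z^2s^2$, which have character $2$, vanish in $S/\mm S$. Thus $yp$ and $p^2$ lie in $x\bar R_1$. As they vanish on $C$, they lie in $\langle xy,xp\rangle$. Therefore $yps$ and $p^2s$ lie in $\langle xys,xps\rangle$. All other products of $y$ or $p$ with an element of \eqref{gens} have degree $\le4$. So the ideal $(y,p)\bar R$ is generated over $A$ in degrees $\le4$, and its sheaf has $\Ho^1=0$.

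It follows that $\Ho^0(B^\sim)$ is a quotient of $\Ho^0(\bar R^\sim)=\Ho^0(\OOO_X/\mm\OOO_X)$. The sheaf $\mm\OOO_X$ is globally generated, so $\Ho^1(\mm\OOO_X)=0$ and $\Ho^0(\OOO_X/\mm\OOO_X)=\CC$.
\end{proof}

\begin{construction}\label{Y}
Blow up $P$ with weights $\frac14(1,5,2,3)$. Let $Y$ be the germ of the resulting threefold along the proper transform $C_Y$ of $C$. At the point $O\in C_Y$ over $P$ we have the coordinates
\[
t=x^4,\qquad y'=y/x^5,\qquad z'=z/x^2,\qquad s'=s/x^3,
\]
and $Y$ is the hypersurface
\begin{equation}\label{eqY}
\alpha':=\sum_{k\ge0}t^k\alpha_{6+4k}(1,y',z',s')=0.
\end{equation}
The exceptional divisor $G=\{t=0\}$ satisfies $G\cdot C_Y=1$. The proper transform of $D$ misses $C_Y$. Hence $z'$, $s'$, $y/x$ and $p/x$ are holomorphic on all of $Y$. The last two are divisible by $t$ at $O$, and so are all elements of $\mm$.

Near $P$, a $3$-form on $X$ with divisor $-D$ is a unit times the residue of
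\[
\frac{dx\wedge dy\wedge dz\wedge ds}{x\alpha}=\frac{dt\wedge dy'\wedge dz'\wedge ds'}{4\alpha'}.
\]
So $\omega_Y\simeq\OOO_Y$. Let $I$ be the ideal of $C_Y$. Since $Y$ has hypersurface singularities and is smooth at a general point of $C_Y$, we have $\det(\Omega^1_Y|_{C_Y})=\omega_Y|_{C_Y}$. The conormal sequence now gives
\begin{equation}\label{deg}
\deg I/I^2=2
\end{equation}
(cf. \cite[(2.3.2)]{Mori}). Here and below, the degree of a sheaf includes the length of its torsion.
\end{construction}

\section{The equations of $H$}

\begin{proposition}\label{key}
There is $\beta\in\mm$ with $\beta_4=\lambda xs+\eta x^2z\neq0$, where $\lambda,\eta\in\CC$.
\end{proposition}
\begin{proof}
Suppose not. Then $v_4=0$, because $v$ has no term $z^2$. We will find a trivial thickening of $C_Y$ of multiplicity three and show that $v$ lies in the square of its ideal. This will contradict the presence of $ys$ in $v$.

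\begin{scase}\label{stepT}\textit{The thickening.}
The elements $xs,x^2z\in N_4$ define a surjection $\OOO(-1)^{\oplus2}\to N^\sim$. By Lemma \ref{B} its kernel has no cohomology, so it is a sum of copies of $\OOO(-1)$. If the kernel were nonzero, some $\lambda xs+\eta x^2z\ne0$ would belong to the ideal $(\mm,y,p,\alpha)$ of $\CC\{x,y,z,s\}$. All terms of $y$, $p$ and $\alpha$ have weight $\ge5$. So this form would equal $\beta_4$ for some $\beta\in\mm$, against our assumption.

Thus $B$ is free over $A$ with basis $1,z,s$. Express $z^2,zs,s^2\in N$ in this basis. For degree reasons, $w$ can appear only through a term $wz$ in $s^2$. This term is absent, since $z\notin(y)+(y,z,s)^2$ in $S$. The multiplication table therefore does not involve $w$. For $x=1$ it defines a subscheme $T\subset\CC^2_{z',s'}$, supported at the origin, such that
\[
1,\ z',\ s'\quad\text{is a basis of }\OOO_T=\CC[z',s']/I_T.
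\]

Let $\TTT\subset Y$ be the closure of $(\Proj B)\setminus\{P\}$, and let $J$ be its ideal. Then $\TTT\simeq T\times\PP^1$, and in the chart at $O$ it is defined by $(y',I_T)$. Since $\TTT\subset Y$, we have $\alpha_6(1,0,z',s')\in I_T$. The functions $y/x$, $p/x$ and generators of $\mm$ span a space
\[
V\subset\Ho^0(J(-G))
\]
that generates $J$ outside $G$.
\end{scase}

\begin{scase}\textit{$T$ is curvilinear.}
Otherwise $I_T=(z',s')^2$. Then $I^2\subset J$ and $I/J\simeq\OOO^{\oplus2}$, so $J/I^2$ has length $2$ by \eqref{deg}. The sheaf $I^2/IJ$ has rank $3$ and is a quotient of $\operatorname{Sym}^2(I/J)$, so it is $\OOO^{\oplus3}$. Hence $J/IJ$ has rank $3$ and degree $2$. But three general elements of $V$ give an injection $\OOO(1)^{\oplus3}\to J/IJ$, which is impossible.
\end{scase}

\begin{scase}\label{stepci}\textit{Two general elements of $V$ generate $J(-G)$.}
They do so at a general point of $C_Y$, because $T$ is curvilinear. The base locus of $V$, viewed in $\Ho^0(\OOO_Y(-G))$, lies in the union of $C_Y$ and the curve $G\cap\{y'=0\}$. So the two sections cut out a Gorenstein curve $W\supset\TTT$ with $\omega_W=\OOO_W(-2G)$. Consider the composition
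\[
\omega_{\TTT}=\mathscr{H}om(\OOO_{\TTT},\omega_W)\longrightarrow\omega_W\longrightarrow\omega_W|_{\TTT}.
\]
Since $\TTT\simeq T\times\PP^1$, its source and target are line bundles on $\TTT$ of the same degree $-2$ on $C_Y$. It is an isomorphism at a general point, and hence everywhere. By Nakayama's lemma the first arrow is onto along $C_Y$. Its image is killed by $J$, so $W=\TTT$.
\end{scase}

\begin{scase}\textit{The contradiction.}
Since $v_4=0$, the function $v$ is a section of $J(-2G)$. By \ref{stepci},
\[
(J/J^2)(-2G)\simeq\OOO_{\TTT}(-G)^{\oplus2},
\]
and this sheaf has no nonzero sections. Hence $v/t^2\in J^2$ at $O$. Put $t=0$, drop the primes, and set $x=1$ in all forms. We obtain
\begin{equation}\label{v8}
v_8\in(\alpha_6)+(y,I_T)^2\quad\text{in }\CC\{y,z,s\}.
\end{equation}
On the other hand, by the choice of $v$,
\[
v_8=y(s+c_1z+c_0)+\psi(z,s),\qquad c_0,c_1\in\CC,\quad\deg_s\psi\le2.
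\]

Suppose that $xy$ does not occur in $\alpha$. Then $\alpha_6\in I_T$ does not depend on $y$. The coefficient of $y$ in \eqref{v8} gives $s+c_1z+c_0\in I_T$. This contradicts \ref{stepT}.

Suppose that $xy$ occurs in $\alpha$ with coefficient $b\ne0$. Then the part of $\alpha^{\lin}$ of lowest weight involves $y$, while $u_4$ does not. By Lemma \ref{lin}, $u_4$ has no linear part, that is, $u_4=z^2$. Since $u/t\in J$, we get $z^2\in I_T$. So $z$ spans the square of the maximal ideal of the curvilinear algebra $\OOO_T$, and $I_T\subset(z,s^2)$. In particular $\alpha_6|_{z=0}=by+s^2$. Substitute $z=0$ and $y=-s^2/b$ in \eqref{v8}. The right side goes into $(s^4)$, whereas $s^3$ occurs on the left with coefficient $-1/b$. This is again a contradiction.\qedhere
\end{scase}
\end{proof}

\begin{corollary}\label{normal}
We have $\ell(P)\in\{3,4,7,8\}$, and $X$ has at most one singular point besides $P$. Put $(g,h):=(z,s)$ if $\ell(P)$ is odd and $(g,h):=(s,z)$ if it is even. In suitable local coordinates as in {\rm\ref{setup}\ref{fact-local}} the following hold.
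\begin{enumerate}
\item\label{n1}
$\alpha=y^2+\gamma(x,z,s)$ with $\gamma^{\lin}=\unit\, x^{\ell(P)}h$, and $\beta^{\lin}\in\CC\{x\}h$ for all $\beta\in\mm$.
\item\label{n2}
The forms $\beta_4$, $\beta\in\mm$, fill the space $\langle z^2,x^{4-\wt h}h\rangle$. A general $\beta$ contains the monomial $ys$.
\item\label{n3}
For $x=1$ we have
\[
\alpha_6=\gamma_6=s^2+\epsilon zs+cz^2+\delta z^3+ah.
\]
Here $a\ne0$ if and only if $\ell(P)\le4$. If $\ell(P)=7$, then $c\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\beta$ from Proposition \ref{key}. If $\lambda\ne0$, use $h:=\beta^{\lin}/(\lambda x)$ as the new local coordinate $s$. If $\lambda=0$, use $h:=\beta^{\lin}/(\eta x^2)$ as the new $z$. This changes nothing modulo $x$. The coordinates $x$, $y$ and the remaining one, $g$, still come from global sections. By Lemma \ref{lin}, the linear parts of $\alpha$ and of all elements of $\mm$ are now multiples of $h$. In particular
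\[
\alpha^{\lin}=\unit\,x^{\ell(P)}h,\qquad\ell(P)+\wt h=6+4i,\quad i\ge0.
\]
Together with Lemma \ref{uv}, this gives \ref{n2} and the formula for $\alpha_6$.

The functions $y/x$ and $g':=g/x^{\wt g}$ on $Y$ define a map
\[
\OOO(1)\oplus\OOO\longrightarrow I/I^2.
\]
By \eqref{eqY}, its cokernel at $O$ is $\CC\{t\}/(t^i)$. So the map is injective, and by \eqref{deg} the whole cokernel has length $1$. Hence $i\le1$. Outside the support of the cokernel, $I$ has two generators and $Y$ is smooth. This proves the first sentence of the corollary.

Suppose that $\ell(P)=7$ and $c=0$. Then $i=1$, so $1/t$, $y/x$, $z'$ are coordinates on $X$ along $C\setminus\{P\}$. Take $\beta\in\mm$ with $\beta_4=z^2$. By Lemma \ref{lin},
\[
\beta\equiv\varphi\, z'^2\mod(y/x,\,z'^3)
\]
with $\varphi$ holomorphic on $C\setminus\{P\}$. Modulo $(y',z's',s'^2,z'^3)$, equation \eqref{eqY} reads $\unit\, ts'+O(t)z'^2=0$. So for small $t\ne0$ we have $s'\equiv O(1)z'^2$ modulo $(y',z'^3)$. As $\beta=tz'^2+t^2(\cdots)$ and $\beta^{\lin}$ is a multiple of $s$, we get $\varphi=t+O(t^2)$. Thus $\varphi$ is a nonconstant holomorphic function on $C$, which is absurd. This proves \ref{n3}.

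Finally, Weierstrass preparation gives $\alpha=\unit\bigl((y+\rho)^2+\gamma\bigr)$ with semi-invariants $\rho,\gamma\in(z,s)\CC\{x,z,s\}$. All terms of $\rho$ have weight $\ge5$ and degree $\ge2$. Taking $y+\rho$ as the new $y$ gives \ref{n1} and preserves \ref{n2} and \ref{n3}.
\end{proof}

\begin{case}\label{Xi}
From now on $\beta\in\mm$ is general and $H=\{\beta=0\}$. We regard $\beta_4$, $\gamma_6$ and $\gamma_{10}$ as polynomials in $z,s$ by setting $x=1$, and we put
\[
\Xi:=\{\beta_4=0\}\subset\CC^2_{z,s}.
\]
By Corollary \ref{normal}\ref{n2}, $\Xi$ is the parabola $s=\mu z^2$ if $\ell(P)$ is odd, and the pair of lines $z(z-\mu)=0$ if $\ell(P)$ is even. In both cases $\mu$ is general. Computation \ref{comp} recovers $\Delta(H,C)$ from the zeros of $\gamma_6$ on $\Xi$.

The form $\gamma_6$ is a square if and only if
\begin{equation}\label{square}
a=\delta=0,\qquad\epsilon^2=4c.
\end{equation}
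In that case $\gamma_6=r^2$ with $r:=s+\epsilon z/2$, and $\ell(P)\ge7$. The linear part of $\gamma_{10}$ is then a nonzero multiple of $h$. Moreover $h$ is not proportional to $r$, because $\epsilon^2=4c\ne0$ when $h=s$. Hence $\gamma_{10}$ has only finitely many zeros on the line $r=0$.
\end{case}

\section{Cases $\ell(P)=3$ and $7$}\label{sect-odd}

\begin{case}\label{odd}
On the parabola $s=\mu z^2$ we have
\[
\gamma_6=z^2\bigl(\mu^2z^2+(\epsilon\mu+\delta)z+c+a\mu\bigr),
\]
and $c+a\mu\ne0$ by Corollary \ref{normal}\ref{n3}. The second factor has discriminant $(\epsilon\mu+\delta)^2-4\mu^2(c+a\mu)$. This vanishes identically in $\mu$ exactly when \eqref{square} holds. In that case the double root $z=-\epsilon/(2\mu)$ is a general point of the line $r=0$, so $\gamma_{10}\ne0$ there. Computation \ref{comp} now gives the graph \ref{D5} if $\alpha_6$ is not a square, and \ref{D6} if it is.

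Contracting $\bullet$ turns these graphs into \type{D_5} and \type{D_6}. They are negative definite, so $f$ is birational. By the last assertion of Computation \ref{comp}, the hyperplane section $f(H)$ of $Z$ is normal, so it is Du Val of the corresponding type. Hence $K_Z$ is Cartier. Since $K_X\cdot C<0$, the contraction $f$ is not small, and so it is divisorial.
\end{case}

\begin{example}\label{ex-div}
Give $x,y,z,s,w$ the degrees $1,1,2,3,4$. For $k\in\{1,2\}$ put
\[
\xi:=\frac sw,\qquad u:=\frac{z^2+x^5\xi}{w},\qquad
\phi:=y^2+w\xi^2+2xz\xi+x^2u+zu^k.
\]
Glue the charts
\[
U_w=\CC^4_{x,y,z,s}/\muu_4\quad(w=1),\qquad
U_x=\CC^4_{w,y,z,u}\quad(x=1,\ \xi=wu-z^2)
\]
along $xw\ne0$. Let $C$ be the union of the $x$-axis of $U_w$ and the $w$-axis of $U_x$. Let $X$ be the germ of $\{\phi=0\}$ along $C$.

In $U_x$ we have $\phi\equiv u$ modulo $(y,z,u)^2$. So $X$ is smooth there, with coordinates $w,y,z$. In $U_w$ the equation is
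\[
\alpha=y^2+(s+xz)^2+x^7s+z(z^2+x^5s)^k.
\]
Give $x$, $z$, $y$, $s+xz$ the weights $1$, $4/k$, $4+2/k$, $4+2/k$. The principal part of $\alpha$ is then $y^2+(s+xz)^2-x^8z+z^{2k+1}$, which has an isolated singularity. Hence the origin $P$ is a terminal \type{cAx/4} point \cite[\S6]{Reid}. It is of type \type{(IIA)} with $\alpha^{\lin}=x^7s$.

The form $dx\wedge dy\wedge dz\wedge ds/(x\phi)$ on $U_w$ is a constant multiple of $dw\wedge dy\wedge dz\wedge du/\phi$ on $U_x$. So $-K_X\sim\{x=0\}$ and $-K_X\cdot C=1/4$. The functions
\[
u,\qquad z_1:=\xi x,\qquad z_2:=\xi y,\qquad z_3:=\xi^2z
\]
are holomorphic on $X$, and their common zero set is the compact curve $C$. They therefore define a proper map of germs, and its Stein factorization $f:X\to Z$ makes $(X,C)$ an extremal curve germ.

In $U_x$, write $\beta\in\mm$ as $b_1(w)y+b_2(w)z$ modulo $(y,z)^2$. Near $P$ the coordinate $s$ vanishes on $X$ to order two along $C\setminus\{P\}$. The invariant monomials linear in $y$ or $z$ are $x^{4i-1}y$ and $x^{4i-2}z$ with $i\ge1$. Hence the entire functions $b_1,b_2$ vanish at $w=\infty$, so they are zero. Thus $H$ is not normal.

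For $k=1$ we have $\alpha_6=(s+xz)^2+z^3$, which gives \ref{D5}. For $k=2$ we have $\alpha_6=(s+xz)^2$, which gives \ref{D6}.

The type of $f(H)$ for $k=2$ can also be seen directly. With $z_4:=z_3+uz_1$, the relation $u\xi^2\phi=0$ becomes
\[
z_4^2+uz_2^2+z_1^5-u^4z_1+u^3z_4=0.
\]
For the weights $1,1,2,5/2$ of $u,z_1,z_2,z_4$, the first four terms form the principal part, and they define an isolated singularity. So this hypersurface is normal. The map from $X$ to it is injective where $\xi\ne0$, so the hypersurface is $Z$. Its general hyperplane section has principal part $z_4^2+uz_2^2+\kappa u^5$ with $\kappa\ne0$, and hence is of type \type{D_6}.
\end{example}

\section{Cases $\ell(P)=4$ and $8$}\label{sect-even}

\begin{case}\label{even}
On the line $z=0$ we have $\gamma_6=s^2$. On the line $z=\mu$ we have
\[
\gamma_6=s^2+\epsilon\mu s+c\mu^2+\delta\mu^3+a\mu.
\]
Again the discriminant vanishes identically in $\mu$ exactly when \eqref{square} holds, and then the double root is a general point of the line $r=0$. Computation \ref{comp} gives the graph \ref{cb1} if $\alpha_6$ is not a square, and \ref{cb2} if it is.

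In both graphs, successive contraction of $(-1)$-curves produces a curve of self-intersection $0$. Hence $f$ is not birational. It is a $\QQ$-conic bundle, and $Z$ is smooth by \ref{setup}\ref{fact-smooth}.
\end{case}

\begin{example}\label{ex-cb}
Keep the variables and the chart $U_w$ of Example \ref{ex-div}. For $k\in\{1,2\}$ put
\[
v:=\frac{ys+x^2z}{w},\quad u:=\frac{z^2+x^2y^2v}{w},\quad q:=\frac{s^2+x^6v}{w},\quad
\phi:=y^2+q+zu^k.
\]
The second chart is now $U_x=\CC^4_{w,y,s,q}$, where $x=1$ and
\[
v=wq-s^2,\qquad z=wv-ys,\qquad u=wv^2-2ysv+y^2q.
\]
Define $C$ and $X$ as before. In $U_x$ the threefold is smooth, with coordinates $w,y,s$. In $U_w$ its equation has linear part $x^8z$ and principal part $y^2+s^2+x^8z+z^{2k+1}$, for the same weights with $s$ in place of $s+xz$. So $P$ is of type \type{(IIA)} with $\ell(P)=8$. Since $\partial z/\partial q=w^2$, the same differential form shows that $-K_X\cdot C=1/4$.

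The functions $u$ and $v$ are holomorphic on $X$. In $U_w$, the equations $u=v=\phi=0$ give $z=ys=y^2+s^2=0$. On $\{w=0\}\subset U_x$ they give $s=y^2q=y^2+q=0$. So their zero set is $C$, and the Stein factorization of $(u,v):X\to\CC^2$ is a $\QQ$-conic bundle germ. The argument of Example \ref{ex-div}, with the roles of $z$ and $s$ exchanged, shows that $H$ is not normal.

For $k=1$ we have $\alpha_6=s^2+z^3$, which gives \ref{cb1}. For $k=2$ we have $\alpha_6=s^2$, which gives \ref{cb2}.
\end{example}

Theorem \ref{main} follows from Corollary \ref{normal}, from \ref{odd} and \ref{even}, and from the two examples.

\section{Appendix}
Here we resolve the surface $H$ of \ref{Xi}. Let $H^{\n}$ be its normalization.

\begin{computation}\label{comp}
Assume that $\gamma_6|_\Xi$ vanishes to order exactly $2$ at the origin. Assume also that either all its other zeros are simple, or $\gamma_6=r^2$ and they are simple zeros of $r|_\Xi$ at which $\gamma_{10}\ne0$. For a component $\Xi_i$ of $\Xi$, let $n_i$ be the number of zeros of $\gamma_6$ on $\Xi_i\setminus\{0\}$, counted with multiplicity. Then $\Delta(H,C)$ consists of the following smooth rational curves:
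\begin{enumerate}
\item one curve $\hat\Xi_i$ for each $\Xi_i$, with $\hat\Xi_i^2=-2-n_i/2$;
\item a chain \type{A_2}, one end of which is joined to all the $\hat\Xi_i$;
\item for each zero on $\Xi_i\setminus\{0\}$, a vertex \type{A_1} joined to $\hat\Xi_i$ if the zero is simple, and a chain \type{A_3} joined to $\hat\Xi_i$ at its middle vertex if it is double;
\item one vertex $\bullet$, joined to the $\hat\Xi_i$ with $0\in\Xi_i$.
\end{enumerate}
Moreover, every holomorphic function on $H^{\n}$ comes from $\OOO_{Z,o}$.
\end{computation}

\begin{proof}
Let $\tilde H$ and $\tilde C$ be the proper transforms of $H$ and $C$ under the blowup of $P$ with weights $\frac14(1,1,2,3)$. The exceptional set of $\tilde H$ is the curve $\{y=\beta_4=0\}\subset\PP(1,1,2,3)$. It consists of $\Xi$, which lies in the $x$-chart, and the point $Q:=(0:0:0:1)$.

In the $x$-chart put $t=x^4$ and write $y,z,s$ for $y/x$, $z/x^2$, $s/x^3$. The equations of $\tilde H$ are
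\begin{equation}\label{chart}
y^2+t\Phi=0,\qquad\beta_4+y(\cdots)+t(\cdots)=0,
\end{equation}
where $\Phi:=\gamma_6+t\gamma_{10}+\cdots$. Near any point of $\Xi$ the second equation can be solved for $h$, leaving the coordinates $t,y,g$.

\begin{scase}\textit{Points of $\Xi\setminus\{0\}$.}
Where $\gamma_6\ne0$, the surface $\tilde H$ is smooth and $t$ has order $2$ along $\Xi=\{t=y=0\}$. At a simple zero, $t,y,\Phi$ are coordinates. So the point is of type \type{A_1}, and $t$ has order $1$ on its exceptional curve.

At a double zero, $t,y,r$ are coordinates and the equation is $y^2+tr^2+\unit\,t^2=0$, of type \type{A_3}. The blowup $t=rt_1$, $y=ry_1$ gives $y_1^2+t_1r+\unit\,t_1^2=0$, and the transform of $\Xi$ passes through this \type{A_1} point. So on the resolution it meets the middle curve transversally, and $t$ has order $2$ on that curve.
\end{scase}

\begin{scase}\label{origin}\textit{The origin $O=\Xi\cap\tilde C$.}
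By Corollary \ref{normal}\ref{n1}, the solution $h$ lies in $(y,g)^2$, and hence so does $\Phi$. By assumption $\Phi$ contains $g^2$. The blowup of $\tilde C=\{y=g=0\}$ has a single point over $O$, which we also denote by $O$. With $y=g\theta$, the equation there is $\theta^2+\unit\,t=0$.

So near $O$ this blowup is the normalization $\tilde H^{\n}$, and it is smooth with coordinates $g,\theta$. The preimage $\tilde\Gamma=\{g=0\}$ of $\tilde C$ meets $\Xi=\{\theta=0\}$ transversally. The map $\tilde\Gamma\to\tilde C$ has degree $2$ and is ramified at $O$, so $\tilde\Gamma$ is irreducible. At a general point of $C$ the surface $H$ has normal crossings.

Let $\Gamma\subset H^{\n}$ be the preimage of $C$. Up to a constant, a function on $H^{\n}$ vanishes on $\Gamma$. It therefore descends to $H$ at the normal crossing points, and then everywhere since $H$ is Cohen--Macaulay. It extends to $X$ because $\Ho^1(\OOO_X)=0$. This proves the last assertion.
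\end{scase}

\begin{scase}\textit{The point $Q$.}
The $s$-chart is $\CC^4_{x,y,z,e}/\muu_3(1,1,2,2)$, where $e$ defines the exceptional divisor and $t=x^4e$. Since $\alpha$ contains $s^2$ and $\beta$ contains $ys$, the equations at $Q$ are
\[
y^2+\unit\,e=0,\qquad\beta_4(x,z,1)+\unit\,y+e(\cdots)=0.
\]
Eliminating $e$ and $y$, we find
\[
(\tilde H,Q)\simeq\CC^2_{x,z}/\muu_3(1,2),\qquad t=\unit\,x^4\beta_4(x,z,1)^2.
\]
This is an \type{A_2} point. On its exceptional curves $E_1$ and $E_2$, the orders of $(x,z)$ are $(\frac13,\frac23)$ and $(\frac23,\frac13)$. The functions $z/x^2$ and $x/z^2$ are coordinates on these curves, respectively.

For odd $\ell(P)$, the curve $x=\mu z^2$ meets $E_2$ transversally. For even $\ell(P)$, the curves $z=0$ and $z=\mu x^2$ meet $E_1$ transversally at distinct points. In each case $t$ has order $4$ on the exceptional curve in question, and the proper transform of $\{x=0\}$ misses the $\hat\Xi_i$. Intersecting the divisor of $t$ with $\hat\Xi_i$ gives $2\hat\Xi_i^2+4+n_i=0$. In particular, the resolution obtained over $P$ is minimal.
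\end{scase}

\begin{scase}\textit{The other points of $C$.}
Near $P$, the residue along $H$ of a $3$-form with divisor $-D-H$ comes from
\[
\frac{dx\wedge dy\wedge dz\wedge ds}{x\alpha\beta}.
\]
In the chart \eqref{chart} it is $1/t$ times a generator of $\omega_{\tilde H}$. It has no other zeros or poles on $\tilde C$. So $K_{\tilde H}\cdot\tilde C=-1$, and $(K_{\tilde H^{\n}}+\tilde\Gamma)\cdot\tilde\Gamma=-2$ by \ref{origin}.

Let $\hat H$ be the minimal resolution of $\tilde H^{\n}$, and let $\hat C$ be the proper transform of $\tilde\Gamma$. The pull-back of $K_{\tilde H^{\n}}+\tilde\Gamma$ is $K_{\hat H}+\hat C+\Theta$ with $\Theta$ exceptional. By the negativity lemma, $\Theta$ is effective and contains every curve over a singular point lying on $\tilde\Gamma$. From
\[
-2=2p_a(\hat C)-2+\Theta\cdot\hat C
\]
we conclude that $\hat C\simeq\PP^1$ and that $\tilde H^{\n}$ is smooth along $\tilde\Gamma$.
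\end{scase}

\begin{scase}\textit{The self-intersection of $\hat C$.}
We have $\hat C^2<0$, since $\hat C$ is a proper part of a connected fiber. For the opposite bound, let $\pi:\hat H\to H^{\n}$ be the resolution and put $M:=-K_{H^{\n}}-2\Gamma$. The divisor $-(K_{H^{\n}}+\Gamma)$ is the pull-back of $-K_X$, and $\Gamma^2\le0$. So the numerical pull-back $\pi^*M$ is nef and big over $f(H)$, and Kawamata--Viehweg vanishing gives $\Ho^1(\OOO(K_{\hat H}+\lceil\pi^*M\rceil))=0$. The direct image of this sheaf has finite colength in $\OOO(-2\Gamma)$. Hence $\Ho^1(\OOO(-2\Gamma))=0$.

Every section of $\LLL:=\OOO(-\Gamma)/\OOO(-2\Gamma)$ therefore lifts to a function on $H^{\n}$. By \ref{origin} this function comes from $\mm$, so it vanishes twice along $\Gamma$ by Lemma \ref{lin}. Thus $\Ho^0(\LLL)=0$.

Outside $P$, the sheaf $\LLL$ is the conormal bundle $\NNN$ of $\hat C$. Over $P$ it contains the classes of $tg$ and $ty=t\theta g$, which are holomorphic on $(H,P)$. These generate $t\NNN=\NNN(-2O)$ over $\CC\{t\}$. So $\Ho^0(\NNN(-2O))=0$, that is, $-\hat C^2\le1$. Hence $\hat C^2=-1$.\qedhere
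\end{scase}
\end{proof}

\end{document}
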